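\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\capa}{cap}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The critical charge of a conducting drop]{The critical charge of a conducting drop with borderline Riesz repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of a conducting liquid drop in $\R^d$ is the sum of its perimeter and the equilibrium Riesz energy of the charge it carries. For the kernel $|x|^{1-d}$, which separates the well-posed problems from the ill-posed ones, the minimization of this energy at fixed volume has been solved in the plane, while in higher dimensions it has been understood only for small charges. We solve it in all dimensions and for all charges. If $R$ is the radius of the ball of the given volume and $\kappa_{d-1}$ is the volume of the unit ball of $\R^{d-1}$, then the ball is the only minimizer for charges up to $\sqrt{2\kappa_{d-1}}\,R^{d-1}$. For larger charges there is no minimizer, and the infimum is an explicit linear function of the charge. We also compute the lower semicontinuous envelope of the energy and show that the same threshold governs drops in a confining potential.
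\end{abstract}

\maketitle

\section{Introduction and main results}

The shape of a charged conducting drop results from two opposing effects. Surface tension favors a round shape, while the charge, which is free to move in the drop, favors an extended or fragmented one. The question of how much charge a spherical drop can hold goes back to Rayleigh \cite{Ray}.

Let $d\ge2$ and $0<\alpha<d$. We call $f$ a \emph{density on} a measurable set $E\subset\R^d$ if $f\ge0$, $f=0$ almost everywhere outside $E$, and $\int f=1$. The equilibrium energy of $E$ is
\[
I_\alpha(E)=\inf\Big\{\int_{\R^d}\int_{\R^d}\frac{f(x)f(y)}{|x-y|^{d-\alpha}}\,dx\,dy:\ f\text{ is a density on }E\Big\}.
\]
Given a charge $Q>0$, one seeks to minimize $P(E)+Q^2I_\alpha(E)$, where $P$ is the perimeter, among sets of prescribed volume.

The answer depends strongly on $\alpha$. For $\alpha>1$ there is no minimizer for any $Q>0$, because very small droplets can carry the charge away at negligible cost \cite{GNR1}. For $\alpha\le1$, Goldman, Novaga, and Ruffini \cite{GNR2} proved that the ball is the only minimizer when $Q$ is sufficiently small. At the borderline exponent $\alpha=1$ the capacity $1/I_1$ scales like the perimeter, so that the two effects compete at all length scales. In the plane this exponent describes a flat drop with the usual Coulomb repulsion, and here Muratov, Novaga, and Ruffini \cite{MNR1,MNR2} found the exact charge at which the disk stops being optimal, proved that no minimizer exists beyond it, and computed the relaxed energy. For $d\ge3$, to the best of our knowledge, neither the critical charge nor the nonexistence of minimizers for large charges was known.

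In this paper we settle the borderline case in every dimension. From now on $\alpha=1$, and we write $I=I_1$ and $\capa(E)=1/I(E)$. We fix $R>0$, let $B_R$ be the ball of radius $R$ centered at the origin, and let $\mathcal A_R$ be the class of sets of finite perimeter with volume $|B_R|$. We put
\begin{equation}\label{e.const}
\begin{gathered}
F_Q(E)=P(E)+Q^2I(E),\\
C_d=\frac{d^2\kappa_d^2}{2\kappa_{d-1}},\qquad
Q_c=\frac{P(B_R)}{\sqrt{C_d}}=\sqrt{2\kappa_{d-1}}\,R^{d-1},
\end{gathered}
\end{equation}
where $\kappa_j$ is the volume of the unit ball of $\R^j$.

In \S\ref{s.id} we express the energy of a density on $E$ as $C_d/P(E)$ plus two nonnegative integrals over the space of lines, Theorem \ref{t.id}. One of them is an $L^2$ discrepancy of the line integrals of the density, and the other measures the failure of $E$ to be convex. In particular, $C_d\capa(E)\le P(E)$. In \S\ref{s.eq} we show that, among all sets of finite perimeter and positive finite volume, only balls give equality, Theorem \ref{t.eq}.

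In \S\ref{s.drop} we deduce our main result, Theorem \ref{t.main}:
\begin{itemize}
\item[$\circ$] for $Q\le Q_c$, the minimizers of $F_Q$ in $\mathcal A_R$ are exactly the balls;
\item[$\circ$] for $Q>Q_c$, the infimum of $F_Q$ in $\mathcal A_R$ equals $2Q\sqrt{C_d}$ and is not attained.
\end{itemize}
In $\R^3$, for example, $Q_c=\sqrt{2\pi}\,R^2$, and the infimum beyond this charge is $4\sqrt{2\pi}\,Q$.

In \S\ref{s.relax} we prove that the difference $P-C_d\capa$ is lower semicontinuous in $L^1$, Theorem \ref{t.lsc}. This yields a formula for the relaxation of $F_Q$, Theorem \ref{t.relax}. It follows that $F_Q$ is lower semicontinuous precisely when $Q\le Q_c$, and that this is also the exact range of charges for which minimizers exist in every confining potential, Corollary \ref{c.conf}. In the appendix, \S\ref{s.app}, we compare our definition of $I(E)$ with the one that uses arbitrary measures. We do not determine the critical charge for $\alpha<1$.

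The planar argument of \cite{MNR1} passes to convex hulls and uses the Brunn--Minkowski inequality for the capacity \cite{NR}. Both steps are tied to the plane. In higher dimensions the convex hull of a connected set may have larger perimeter, and Brunn--Minkowski inequalities (see also \cite{CL}) compare the capacity with the mean width rather than with the perimeter. We work with lines instead. The representation of the Riesz energy through projections, and the resulting bound for the capacity by the mean area of the shadows, are classical, see Mattila \cite{Mat}. The bare inequality $C_d\capa\le P$ is that bound combined with Crofton's formula. Our contribution is its use in the drop problem, together with the rigidity and semicontinuity theorems that this requires. Related sharp inequalities have appeared recently for the mean shadow \cite{KPP} and for the fractional perimeter \cite{FI,FP1,FP2}; we do not use them.

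Throughout, sets that differ by a Lebesgue null set are identified, $|E|$ is the volume of $E$, and $E_k\to E$ means that $|E_k\Delta E|\to0$. For a null set we put $I(E)=\infty$ and $\capa(E)=0$. The reduced boundary of $E$ is $\partial^*E$, its normal is $\nu$, and $|D\one_E|$ is the perimeter measure; see \cite{AFP} for the standard facts about these. For nonnegative functions we write
\[
I(f,g)=\int_{\R^d}\int_{\R^d}\frac{f(x)g(y)}{|x-y|^{d-1}}\,dx\,dy,\qquad I(f)=I(f,f).
\]
Finally, $\sigma$ is the uniform probability measure on $\mathbb S^{d-1}$, and $\pi_u$ is the orthogonal projection onto $u^\perp$.

\section{Energy, perimeter, and discrepancy along lines.}\label{s.id}

We parametrize oriented lines $\ell=y+\R u$ by pairs $(u,y)$ with $u\in\mathbb S^{d-1}$ and $y\in u^\perp$. The space $\mathcal L$ of such pairs carries the measure $d\ell=dy\,d\sigma(u)$. The X-ray transform of a function $f\ge0$ is
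\[
Xf(u,y)=\int_\R f(y+tu)\,dt .
\]

Let $E$ be a set of finite perimeter with $0<|E|<\infty$. Almost every line $\ell$ meets $E$, up to a set of length zero, in finitely many bounded intervals of positive length with disjoint closures. We denote their number by $N(\ell)$ and set
\[
\Lambda=\{\ell\in\mathcal L:\ N(\ell)\ge1\},\qquad m=\frac{\kappa_{d-1}}{d\kappa_d}\,P(E).
\]

\begin{theorem}\label{t.id}
For every density $f$ on $E$,
\begin{equation}\label{e.id}
I(f)-\frac{C_d}{P(E)}=\frac{d\kappa_d}{2}\left(\int_\Lambda\Big(Xf-\frac1m\Big)^2d\ell+\frac1{m^2}\int_\Lambda(N-1)\,d\ell\right).
\end{equation}
\end{theorem}

The proof rests on two classical formulas of integral geometry. We include their short proofs, since the constants matter.

\begin{lemma}\label{l.xray}
For measurable $f,g\ge0$ we have
\begin{equation}\label{e.xray}
\int_{\mathcal L}Xf\,d\ell=\int_{\R^d}f\,dx,\qquad
I(f,g)=\frac{d\kappa_d}{2}\int_{\mathcal L}Xf\cdot Xg\,d\ell .
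\end{equation}
\end{lemma}

\begin{proof}
The first relation is Fubini's theorem. For each $u$ we also have
\[
\int_{u^\perp}Xf\cdot Xg\,dy=\int_{\R^d}f(x)\int_\R g(x+tu)\,dt\,dx .
\]
By polar coordinates, the average of the inner integral over $u$ equals $\frac{2}{d\kappa_d}\int g(x+z)|z|^{1-d}\,dz$. This gives the second relation.
\end{proof}

\begin{lemma}[Crofton's formula]\label{l.crofton}
We have $\int_{\mathcal L}N\,d\ell=m$.
\end{lemma}

\begin{proof}
The one-dimensional perimeter of $E\cap\ell$ is $2N(\ell)$. By the slicing theorem for functions of bounded variation \cite[\S3.11]{AFP}, for each $u$
\[
\int_{u^\perp}2N(u,y)\,dy=\int_{\partial^*E}|\nu\cdot u|\,d\mathcal H^{d-1}.
\]
It remains to integrate in $u$, using $\int|\nu\cdot u|\,d\sigma(u)=2\kappa_{d-1}/(d\kappa_d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.id}]
Let $\lambda$ be the measure of $\Lambda$. By Lemma \ref{l.crofton}, $\lambda\le m<\infty$ and $\int_\Lambda(N-1)\,d\ell=m-\lambda$. Since $Xf=0$ almost everywhere outside $\Lambda$, we have $\int_\Lambda Xf\,d\ell=1$. Hence the expression in the large parentheses in \eqref{e.id} equals
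\[
\int_{\mathcal L}(Xf)^2\,d\ell-\frac2m+\frac{\lambda}{m^2}+\frac{m-\lambda}{m^2}=\int_{\mathcal L}(Xf)^2\,d\ell-\frac1m .
\]
Now apply \eqref{e.xray} and note that $d\kappa_d/(2m)=C_d/P(E)$.
\end{proof}

\begin{corollary}\label{c.ineq}
Every measurable set $E$ of finite volume satisfies
\begin{equation}\label{e.ineq}
C_d\capa(E)\le P(E).
\end{equation}
Equality holds for balls, for which the infimum defining $I(E)$ is attained.
\end{corollary}

\begin{proof}
The inequality is trivial if $|E|=0$ or $P(E)=\infty$, and otherwise it follows from \eqref{e.id}. For $E=B_r$, let $f$ be the density proportional to $(r^2-|x|^2)^{-1/2}$. Since $\int_{-a}^a(a^2-t^2)^{-1/2}dt=\pi$ for all $a>0$, the function $Xf$ is constant on $\Lambda$. As $N=1$ on $\Lambda$, the set $\Lambda$ has measure $m$, and so this constant is $1/m$. Thus the right-hand side of \eqref{e.id} vanishes.
\end{proof}

\section{The case of equality.}\label{s.eq}

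Inequality \eqref{e.ineq} is almost an equality for any finite collection of balls placed far apart, so its near-extremals need not resemble a single ball. The exact extremals are nevertheless rigid.

\begin{theorem}\label{t.eq}
Let $E$ be a set of finite perimeter with $0<|E|<\infty$. If $C_d\capa(E)=P(E)$, then $E$ is a ball.
\end{theorem}

We shall need one lemma for each of the two integrals in \eqref{e.id}.

\begin{lemma}\label{l.convex}
If $N\le1$ almost everywhere, then $E$ coincides up to a null set with a convex body.
\end{lemma}

\begin{proof}
For $0<t<1$ put
\[
\beta(t)=\int_E\int_E\big(1-\one_E((1-t)x+ty)\big)\,dx\,dy .
\]
Write $x=w+su$ and $y=x+ru$, where $(u,w)\in\mathcal L$, $s\in\R$, and $r>0$. Then $dx\,dy=d\kappa_d\,r^{d-1}dr\,ds\,d\ell$. On a line that meets $E$ in an interval up to a null set, the triples $(s,r,t)$ for which $x,y\in E$ and $(1-t)x+ty\notin E$ form a null set. Therefore $\int_0^1\beta(t)\,dt=0$.

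If $\one_E$ in the integrand is replaced by $g\in C_c(\R^d)$, then $\beta(t)$ changes by at most $|E|\,t^{-d}\|\one_E-g\|_1$. Hence $\beta$ is continuous on $(0,1)$, and it vanishes identically.

Let $x,y$ be points of density one of $E$, let $0<t<1$, and let $z=(1-t)x+ty$. Choose independent uniform random points $\xi\in x+B_r$ and $\eta\in y+B_r$, and put $\zeta=(1-t)\xi+t\eta$. Since $\beta(t)=0$,
\[
\mathbb P(\zeta\notin E)\le\mathbb P(\xi\notin E)+\mathbb P(\eta\notin E)\longrightarrow0\quad\text{as }r\to0 .
\]
The distribution of $(\zeta-z)/r$ does not depend on $r$, and its density is continuous and positive in the open unit ball. It follows that $|(z+B_{r/2})\setminus E|=o(r^d)$. Thus the set of points of density one of $E$ is convex. Its volume is positive and finite, so it is bounded, and its closure is the required body.
\end{proof}

The next lemma is a version, for measures and arbitrary convex bodies, of the fact that only balls carry functions with constant X-ray transform. For smooth strictly convex domains see Ilmavirta and Paternain \cite{IP}. The use of low-order moments and planar sections is standard in this context.

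\begin{lemma}\label{l.ball}
Let $K$ be a convex body, let $\mu$ be a probability measure on $K$, and let $m>0$. Suppose that
\begin{equation}\label{e.shadow}
\int_K\varphi(\pi_ux)\,d\mu(x)=\frac1m\int_{\pi_uK}\varphi(y)\,dy
\end{equation}
for all $u\in\mathbb S^{d-1}$ and all $\varphi\in C(\R^d)$. Then $K$ is a ball.
\end{lemma}

\begin{proof}
Fix a two-dimensional subspace $L$ and write $x=w+z$ with $w\in L$, $z\in L^\perp$. Let $D$ be the interior, in $L^\perp$, of the projection of $K$ onto $L^\perp$. (If $d=2$, then $D=\{0\}$ and $dz$ below is a unit mass.) For $z\in D$ and a unit vector $e\in L$, set
\[
h(z,e)=\max\{w\cdot e:\ w\in L,\ w+z\in K\}.
\]
This function is concave, hence continuous, in $z\in D$.

Let $u\in L$ be a unit vector orthogonal to $e$. Up to a null set, $\pi_uK$ consists of the points $se+z$ with $z\in D$ and $-h(z,-e)\le s\le h(z,e)$. We apply \eqref{e.shadow} to the functions $\psi(z)$ and $(w\cdot e)\psi(z)$, where $\psi$ is continuous, and obtain
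\begin{align*}
\int_K\psi(z)\,d\mu&=\frac1m\int_D\psi(z)\big(h(z,e)+h(z,-e)\big)\,dz,\\
e\cdot\int_Kw\,\psi(z)\,d\mu&=\frac1{2m}\int_D\psi(z)\big(h(z,e)^2-h(z,-e)^2\big)\,dz .
\end{align*}
Since $\psi$ is arbitrary, for each $z\in D$ the positive number $h(z,e)+h(z,-e)$ is independent of $e$, and $h(z,e)^2-h(z,-e)^2$ is a linear function of $e$. Dividing, we find that $h(z,e)=a(z)+b(z)\cdot e$, which is the support function of a disk. Thus every two-dimensional plane that meets the interior of $K$ cuts $K$ in a disk. For $d=2$ this is the assertion.

For $d\ge3$, choose $p,q\in K$ at maximal distance. Suppose that a plane contains $p$ and $q$ and meets the interior of $K$. The section is a disk that contains $p,q$ and has diameter at most $|p-q|$, so $[p,q]$ is a diameter of it. At least one such plane exists. The center $(p+q)/2$ is a relative interior point of its section, hence an interior point of $K$. Therefore every plane through $p$ and $q$ meets the interior of $K$, and $K$ is the ball with diameter $[p,q]$.
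\end{proof}

\begin{proof}[Proof of Theorem \ref{t.eq}]
Choose densities $f_k$ on $E$ with $I(f_k)\to C_d/P(E)$. By \eqref{e.id}, $N=1$ almost everywhere on $\Lambda$, and $Xf_k\to\one_\Lambda/m$ in $L^2(\mathcal L)$. By Lemma \ref{l.convex} we may assume that $E$ is a convex body $K$. Up to a null set, $\Lambda$ is then the set of pairs $(u,y)$ with $y\in\pi_uK$.

Along a subsequence, the measures $f_k\,dx$ converge weakly to a probability measure $\mu$ on $K$, and $Xf_k(u,\cdot)\to\one_{\pi_uK}/m$ in $L^2(u^\perp)$ for almost every $u$. Passing to the limit in
\[
\int_K\varphi(\pi_ux)f_k(x)\,dx=\int_{\pi_uK}\varphi(y)\,Xf_k(u,y)\,dy,
\]
we obtain \eqref{e.shadow} for almost every $u$. Both sides of \eqref{e.shadow} are continuous in $u$, so it holds for all $u$, and Lemma \ref{l.ball} applies.
\end{proof}

\section{The critical charge.}\label{s.drop}

We can now describe the ground states of the drop. The constants $C_d$ and $Q_c$ are those of \eqref{e.const}.

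\begin{theorem}\label{t.main}
Let $d\ge2$ and $R>0$.
\begin{enumerate}[(i)]
\item\label{M1} If $0<Q\le Q_c$, then the minimizers of $F_Q$ in $\mathcal A_R$ are exactly the translates of $B_R$. Moreover, every $E\in\mathcal A_R$ satisfies
\begin{equation}\label{e.stab}
F_Q(E)-F_Q(B_R)\ge\big(P(E)-P(B_R)\big)\Big(1-\frac{Q^2}{Q_c^2}\cdot\frac{P(B_R)}{P(E)}\Big).
\end{equation}
\item\label{M2} If $Q>Q_c$, then
\[
\inf_{E\in\mathcal A_R}F_Q(E)=2Q\sqrt{C_d},
\]
and the infimum is not attained. It is approached by finite unions of disjoint balls that converge to $B_R$.
\end{enumerate}
\end{theorem}

For $d=2$ we have $C_2=\pi^2$ and $Q_c^2=4|B_R|/\pi$, in agreement with \cite{MNR1}. For $d\ge3$, the minimality of the ball was proved in \cite{GNR2} for charges below an unspecified constant. Part \eqref{M2} shows that beyond $Q_c$ the ball is not even a local minimizer in $L^1$.

The competitors are obtained, as in \cite{GNR1,MNR1}, by letting the drop emit a spray of small droplets. A spray of total perimeter $p$ adds almost $p/C_d$ to the capacity.

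\begin{lemma}\label{l.spray}
Let $E\in\mathcal A_R$ and $p,\varepsilon>0$. There are finite unions $S_k$ of disjoint balls, all contained in one bounded set, such that $P(S_k)=p$, $|S_k|\to0$, and
\begin{equation}\label{e.spray}
I(E\cup S_k)\le\Big(\capa(E)+\frac p{C_d}\Big)^{-1}+\varepsilon .
\end{equation}
If $E$ is bounded, the sets $S_k$ can be taken at a positive distance from $E$.
\end{lemma}

\begin{proof}
Truncation shows that $I(E)$ is the infimum of $I(f)$ over densities on $E$ with bounded support. Take such a density $f$, and let $L$ be so large that $f$ vanishes outside $B_L$. If $E$ is bounded, we also require $E\subset B_L$.

Divide the cube $[2L,3L]^d$ into $n=k^d$ equal cubes. Let $S_k$ be the union of the balls of perimeter $p/n$ centered at their centers. The common radius is $r_k=O(k^{-d/(d-1)})$, so $|S_k|=pr_k/d\to0$. We consider only $k$ so large that $r_k<L/(4k)$.

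By Corollary \ref{c.ineq}, each ball carries a density of energy $nC_d/p$. Let $g_k$ be the average of these $n$ densities. The distance between points of two different balls is at least half the distance between their centers. Hence
\[
I(g_k)\le\frac{C_d}p+\frac1n\sum_{j\in\mathbb Z^d,\ 0<|j|_\infty\le k}\Big(\frac{L|j|}{2k}\Big)^{1-d}\le\frac{C_d}p+cL^{1-d},
\]
where $c$ depends only on $d$. The distance from $S_k$ to $B_L$ is at least $L$, so $I(f,g_k)\le L^{1-d}$. For $0\le\theta\le1$ the density $\theta f+(1-\theta)g_k$ therefore gives
\[
I(E\cup S_k)\le\theta^2I(f)+(1-\theta)^2\,\frac{C_d}p+(c+1)L^{1-d}.
\]
The minimum over $\theta$ of the sum of the first two terms is $\big(1/I(f)+p/C_d\big)^{-1}$. It remains to choose $f$ with $I(f)$ close to $I(E)$, and then $L$ large.
\end{proof}

Let $E_k$ be the dilate of $E\cup S_k$ that has volume $|B_R|$. The dilation factors tend to one, and $P(E\cup S_k)\le P(E)+p$. Thus $E_k\in\mathcal A_R$, $E_k\to E$, and
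\begin{equation}\label{e.recov}
\limsup_{k\to\infty}F_Q(E_k)\le P(E)+p+Q^2\Big(\capa(E)+\frac p{C_d}\Big)^{-1}+Q^2\varepsilon .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Corollary \ref{c.ineq}, every $E\in\mathcal A_R$ satisfies
\begin{equation}\label{e.lower}
F_Q(E)\ge P(E)+\frac{Q^2C_d}{P(E)},
\end{equation}
with equality for balls. Subtracting $F_Q(B_R)$ and using $C_d=P(B_R)^2/Q_c^2$, we obtain \eqref{e.stab}. By the isoperimetric inequality, $P(E)>P(B_R)$ unless $E$ is a ball. In that case the right-hand side of \eqref{e.stab} is positive for all $Q\le Q_c$. This proves \eqref{M1}.

Now let $Q>Q_c$. By \eqref{e.lower}, $F_Q(E)\ge2Q\sqrt{C_d}$. Equality would require both $P(E)=Q\sqrt{C_d}>P(B_R)$ and equality in \eqref{e.ineq}. By Theorem \ref{t.eq} these conditions are incompatible, so the inequality is strict for every $E\in\mathcal A_R$.

Finally, apply \eqref{e.recov} with $E=B_R$ and $p=Q\sqrt{C_d}-P(B_R)>0$. Since $\capa(B_R)=P(B_R)/C_d$, its right-hand side is $2Q\sqrt{C_d}+Q^2\varepsilon$. Letting $\varepsilon\to0$ along a diagonal sequence proves \eqref{M2}.
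\end{proof}

\section{Relaxation and drops in a confining potential.}\label{s.relax}

For a drop in an external field one does not expect an explicit minimizer, and existence depends on lower semicontinuity. This is not automatic here: the energy $I$ can drop along a convergent sequence of sets, as Lemma \ref{l.spray} shows. We prove that any capacity gained in this way is paid for in perimeter at the rate $C_d$ at least. Define
\[
G(E)=P(E)-C_d\capa(E).
\]

\begin{theorem}\label{t.lsc}
Let $E$ and $E_k$ be sets of finite perimeter and of positive finite volume. If $E_k\to E$, then
\[
G(E)\le\liminf_{k\to\infty}G(E_k).
\]
\end{theorem}

We shall cut $E_k$ along the boundary of a slight enlargement of $E$ and apply \eqref{e.ineq} to the part outside. Metric neighborhoods are not suitable for this, since a set of finite perimeter may be dense in $\R^d$. We use low superlevel sets of a mollification of $\one_E$, as in the one-sided approximation of \cite{CTZ,CT}.

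Fix a radial function $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$. Let $\rho_\delta(x)=\delta^{-d}\rho(x/\delta)$, and put
\[
v_\delta=\rho_\delta*\one_E,\qquad A_\delta=\{v_\delta>1/8\},\qquad\varphi_\delta=\chi(v_\delta).
\]
Here $\chi:\R\to[0,1]$ is a smooth function with $\chi=0$ on $(-\infty,1/8]$, $\chi=1$ on $[1/4,\infty)$, and $|\chi'|\le10$. The function $v_\delta$ tends to zero at infinity, so $A_\delta$ is a bounded open set and $\varphi_\delta\in C_c^\infty(\R^d)$.

\begin{lemma}\label{l.enlarge}
We have $I(E)\le\liminf_{\delta\to0}I(A_\delta)$.
\end{lemma}

\begin{proof}
Denote the lower limit by $a$; we may assume that it is finite. Choose $\delta_j\to0$ and densities $f_j$ on $A_{\delta_j}$, of finite energy, with $I(f_j)\to a$. We move the charge onto $E$ by setting
\[
\tilde f_j(y)=\one_E(y)\int_{A_{\delta_j}}\frac{\rho_{\delta_j}(x-y)}{v_{\delta_j}(x)}\,f_j(x)\,dx .
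\]
This is a density on $E$, and it is obtained from $f_j$ by moving mass over distances at most $\delta_j$. Moreover, $\tilde f_j\le8\,\rho_{\delta_j}*f_j$. By \eqref{e.xray}, Minkowski's inequality, and the translation invariance of $I$, we get $I(\tilde f_j)\le64\,I(f_j)$. Hence both $Xf_j$ and $X\tilde f_j$ are bounded in $L^2(\mathcal L)$.

For $\Psi\in C_c(\mathcal L)$, the function $\Psi^*(x)=\int\Psi(u,\pi_ux)\,d\sigma(u)$ is bounded and uniformly continuous. Therefore
\[
\int_{\mathcal L}(X\tilde f_j-Xf_j)\,\Psi\,d\ell=\int_{\R^d}(\tilde f_j-f_j)\,\Psi^*\,dx\longrightarrow0 .
\]
Along a subsequence, $Xf_j$ and $X\tilde f_j$ thus have a common weak limit $\Phi\in L^2(\mathcal L)$. By Mazur's lemma, $\Phi$ is a norm limit of convex combinations of the functions $X\tilde f_j$. These combinations are transforms of densities on $E$. Using \eqref{e.xray} and the weak lower semicontinuity of the norm, we conclude that
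\[
I(E)\le\frac{d\kappa_d}2\,\|\Phi\|_2^2\le\lim_{j\to\infty}I(f_j)=a. \qedhere
\]
\end{proof}

\begin{lemma}\label{l.cut}
As $\delta\to0$,
\[
\int\varphi_\delta\,d|D\one_E|\longrightarrow P(E)\qquad\text{and}\qquad\int_E|\nabla\varphi_\delta|\,dx\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $x\in\partial^*E$. By De Giorgi's blow-up theorem, the sets $E_{x,\delta}=(E-x)/\delta$ converge locally in $L^1$ to a half-space $H$ whose boundary contains the origin. Hence $v_\delta(x+\delta z)\to\rho*\one_H(z)$ uniformly for $z\in B_1$. Since $\rho$ is radial, this limit equals $1/2$ at $z=0$ and is at least $1/2$ on $H$. In particular $\varphi_\delta(x)\to1$, and the first assertion follows by dominated convergence.

Next, $|\nabla v_\delta|\le\rho_\delta*|D\one_E|$, so that
\[
\int_E|\nabla\varphi_\delta|\,dx\le10\int_{\partial^*E}\Big(\int_{E_{x,\delta}}\rho(z)\,\one_{\{v_\delta(x+\delta z)<1/4\}}\,dz\Big)\,d|D\one_E|(x).
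\]
The inner integral never exceeds one. For fixed $x$ and small $\delta$ it is at most $\int_{E_{x,\delta}\setminus H}\rho$, which tends to zero. Dominated convergence gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lsc}]
The capacity is monotone under inclusion. It is also subadditive. Indeed, a density $f$ on $A\cup B$ splits into a part of mass $q$ on $A$ and a part of mass $1-q$ on $B$. Dropping the nonnegative cross term, we get
\[
I(f)\ge q^2I(A)+(1-q)^2I(B)\ge\big(\capa(A)+\capa(B)\big)^{-1},
\]
where a part of mass zero is omitted.

Fix $\delta$ and let $g_k=(1-\varphi_\delta)\one_{E_k}$. For $0<s<1$ we have $E_k\setminus A_\delta\subset\{g_k>s\}\subset E_k$. By \eqref{e.ineq}, the coarea formula, and the product rule,
\begin{align*}
C_d\capa(E_k\setminus A_\delta)&\le\int_0^1P(\{g_k>s\})\,ds=|Dg_k|(\R^d)\\
&\le P(E_k)-\int\varphi_\delta\,d|D\one_{E_k}|+\int_{E_k}|\nabla\varphi_\delta|\,dx .
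\end{align*}
Since $\capa(E_k)\le\capa(A_\delta)+\capa(E_k\setminus A_\delta)$, this yields
\[
G(E_k)\ge\int\varphi_\delta\,d|D\one_{E_k}|-\int_{E_k}|\nabla\varphi_\delta|\,dx-C_d\capa(A_\delta).
\]
Under the convergence $E_k\to E$, the first integral is lower semicontinuous and the second is continuous. Hence
\[
\liminf_{k\to\infty}G(E_k)\ge\int\varphi_\delta\,d|D\one_E|-\int_E|\nabla\varphi_\delta|\,dx-C_d\capa(A_\delta).
\]
Let $\delta\to0$ and apply Lemmas \ref{l.enlarge} and \ref{l.cut}.
\end{proof}

We now compute the relaxed energy
\[
\overline F_Q(E)=\inf\Big\{\liminf_{k\to\infty}F_Q(E_k):\ E_k\in\mathcal A_R,\ E_k\to E\Big\}.
\]
For $d=2$ the following formula is due to Muratov, Novaga, and Ruffini \cite{MNR2}.

\begin{theorem}\label{t.relax}
For all $d\ge2$, $Q>0$, and $E\in\mathcal A_R$,
\[
\overline F_Q(E)=\begin{cases}
F_Q(E),&\text{if }\ Q\le\sqrt{C_d}\,\capa(E),\\[1mm]
G(E)+2Q\sqrt{C_d},&\text{if }\ Q>\sqrt{C_d}\,\capa(E).
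\end{cases}
\]
\end{theorem}

In other words, a drop of any shape keeps its charge up to the amount $\sqrt{C_d}\,\capa(E)$, and lowers its energy by shedding any excess as a spray.

\begin{proof}
The function
\[
\Theta(c)=\min_{c'\ge c}\Big(C_d\,c'+\frac{Q^2}{c'}\Big),\qquad c>0,
\]
is continuous and nondecreasing, and the minimum is attained at $c'=\max\{c,Q/\sqrt{C_d}\}$. The claim is that $\overline F_Q(E)=G(E)+\Theta(\capa(E))$.

Let $E_k\to E$ in $\mathcal A_R$. If $f$ is a density on $E$, then $q_k=\int_{E_k}f\to1$, and the density $f\one_{E_k}/q_k$ shows that $I(E_k)\le I(f)/q_k^2$. Hence $\liminf_k\capa(E_k)\ge\capa(E)$. Since $F_Q(E_k)\ge G(E_k)+\Theta(\capa(E_k))$, Theorem \ref{t.lsc} gives the lower bound for $\overline F_Q(E)$.

For the upper bound, in the first case take $E_k=E$. In the second case apply \eqref{e.recov} with $p=Q\sqrt{C_d}-C_d\capa(E)$, and let $\varepsilon\to0$.
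\end{proof}

By a \emph{confining potential} we mean a continuous function $W:\R^d\to[0,\infty)$ that tends to infinity at infinity. The corresponding energy is
\[
F_{Q,W}(E)=F_Q(E)+\int_EW\,dx .
\]

\begin{corollary}\label{c.conf}
Let $d\ge2$ and $R>0$.
\begin{enumerate}[(i)]
\item\label{C1} If $0<Q\le Q_c$, then $F_Q$ is lower semicontinuous on $\mathcal A_R$, and $F_{Q,W}$ has a minimizer in $\mathcal A_R$ for every confining potential $W$.
\item\label{C2} If $Q>Q_c$, then $F_Q$ is not lower semicontinuous at $B_R$, and $F_{Q,W}$ has no minimizer in $\mathcal A_R$ for any confining potential that is a nondecreasing function of $|x|$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the isocapacitary inequality (Proposition \ref{p.iso} below), every $E\in\mathcal A_R$ satisfies $\sqrt{C_d}\,\capa(E)\ge\sqrt{C_d}\,\capa(B_R)=Q_c$. For $Q\le Q_c$, Theorem \ref{t.relax} therefore gives $\overline F_Q=F_Q$ on $\mathcal A_R$. Along a minimizing sequence for $F_{Q,W}$ the perimeters are bounded, and the volume outside $B_L$ tends to zero uniformly as $L\to\infty$. Hence a subsequence converges in $L^1$ to a set in $\mathcal A_R$. This set is a minimizer, by the semicontinuity of $F_Q$ and Fatou's lemma. This proves \eqref{C1}.

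The first assertion of \eqref{C2} is contained in Theorem \ref{t.main}\eqref{M2}. If $W$ is a nondecreasing function of $|x|$, then $\int_EW\ge\int_{B_R}W$ on $\mathcal A_R$. The same theorem then gives
\[
F_{Q,W}(E)>2Q\sqrt{C_d}+\int_{B_R}W\,dx\qquad\text{for all }E\in\mathcal A_R .
\]
For fixed $\varepsilon$, the competitors $E_k$ used in its proof lie in one bounded set and converge to $B_R$, so $\int_{E_k}W\to\int_{B_R}W$. Thus the right-hand side is the infimum of $F_{Q,W}$.
\end{proof}

\section{Appendix: densities and measures}\label{s.app}

For a compact set $K$ one usually considers the quantity $I^*(K)$, the infimum of $\iint|x-y|^{1-d}\,d\mu(x)\,d\mu(y)$ over all probability measures $\mu$ on $K$. Clearly $I^*(K)\le I(K)$. Up to a constant factor, the energy of $\mu$ equals $\int|\widehat\mu(\xi)|^2|\xi|^{-1}d\xi$, see \cite{Lan}. Consequently, mollification does not increase the energy. If the energy is finite, then small translates and mollifications of $\mu$ converge to $\mu$ in the energy norm.

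\begin{remark}
If $K$ is the closure of a bounded open set with Lipschitz boundary, then $I^*(K)=I(K)$. To see this, split a measure of finite energy on $K$ by a partition of unity adapted to the boundary charts, translate each piece slightly into the interior, and mollify. The competitors in Theorem \ref{t.main} are finite unions of balls with disjoint closures. Hence that theorem also holds in the class of compact Lipschitz sets, or of compact smooth sets, with either definition of the energy.
\end{remark}

It remains to justify the inequality used in Corollary \ref{c.conf}. We rely on the theorem of Betsakos \cite{Bet} and M\'endez-Hern\'andez \cite{MH}: if $K$ is compact and $B$ is a closed ball with $|B|=|K|>0$, then $I^*(K)\le I^*(B)$.

\begin{proposition}\label{p.iso}
Every $E\in\mathcal A_R$ satisfies $I(E)\le I(B_R)$.
\end{proposition}

\begin{proof}
Let $0<r<R$. Since $v_\delta\to\one_E$ in $L^1$, we have $\liminf_{\delta\to0}|A_\delta|\ge|E|$. For small $\delta$ the open set $A_\delta$ therefore contains a compact set $K$ with $|K|\ge|B_r|$. Sufficiently fine mollifications of probability measures on $K$ are densities on $A_\delta$. Hence
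\[
I(A_\delta)\le I^*(K)\le I^*(\overline{B_r})\le I(B_r).
\]
Lemma \ref{l.enlarge} gives $I(E)\le I(B_r)=C_d/P(B_r)$, and we let $r\to R$.
\end{proof}

\end{document}
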